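\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\LL}{\Lambda}
\newcommand{\supp}{\operatorname{supp}}

\title{Distinct degrees: subgraphs of every order\\ and the range of the Tur\'an bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenssen, Keevash, Long and Yepremyan proved that every $N$-vertex $C$-Ramsey graph has an induced subgraph with $\Omega_C(N^{2/3})$ distinct degrees. We show that for every $m\le N/2$ it has an induced subgraph on exactly $m$ vertices with $\Omega_C(\min\{m,(m^2\log (N/m))^{1/3}\})$ distinct degrees. This is tight for all $m$.

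We also show that an $N$-vertex graph with no homogeneous set larger than $h$ has an induced subgraph with at least $N/h$ distinct degrees whenever $h\ge C_0\sqrt N$, and we find all cases of equality. This exact bound was known for $h=\Omega(N^{9/10})$. Our range is optimal up to the absolute constant $C_0$.
\end{abstract}

\section{Introduction}

A graph without large cliques or independent sets is expected to have a rich family of induced subgraphs, as a random graph does. A set of vertices is \emph{homogeneous} if it is a clique or an independent set, and $\hom(G)$ denotes the largest size of such a set in $G$. An $N$-vertex graph is \emph{$C$-Ramsey} if $\hom(G)<C\log_2N$. One measure of richness, proposed by Erd\H{o}s, Faudree and S\'os, is the largest number $f(G)$ of distinct degrees in an induced subgraph of $G$.

Bukh and Sudakov \cite{BS} proved that $C$-Ramsey graphs have $f(G)=\Omega_C(N^{1/2})$, and that $f(G_{N,1/2})=O(N^{2/3})$ with high probability (whp). Jenssen, Keevash, Long and Yepremyan \cite{JKLY} closed the gap by showing that $f(G)=\Omega_C(N^{2/3})$. Our first theorem solves the problem for subgraphs of each given order. The case $m=\lfloor N/2\rfloor$ gives their bound.

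\begin{thm}\label{thm:ramsey}
Let $G$ be an $N$-vertex $C$-Ramsey graph and $1\le m\le N/2$. Then $G$ has an induced subgraph with exactly $m$ vertices and
\[\Omega_C\Big(\min\big\{m,\ (m^2\log (N/m))^{1/3}\big\}\Big)\]
distinct degrees. For $G_{N,1/2}$, whp this is tight up to a constant factor for all such $m$.
\end{thm}

When homogeneous sets are large, Tur\'an graphs take over as the natural examples. Narayanan and Tomon \cite{NT} conjectured that $f(G)\ge N/\hom(G)$ when this ratio is bounded and $N$ is large, and that $f(G)=\Omega(N/\hom(G))$ whenever $\hom(G)>\sqrt N$. The second main theorem of \cite{JKLY} gives the exact inequality for $\hom(G)=\Omega(N^{9/10})$, and its authors raised the problem of lowering the exponent to $1/2$. Long and Ploscaru \cite{LP1} proved the second conjecture up to a polylogarithmic factor. They later showed \cite{LP2} that $f(G)\ge (N^2/\hom(G))^{1/3}N^{-o(1)}$ when $\hom(G)\le\sqrt N$.

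We obtain the exact inequality at exponent $1/2$, with no logarithmic loss in the bound or the range, and we classify the extremal graphs. Write $hK_s$ for the disjoint union of $h$ cliques of order $s$. The \emph{join} of disjoint graphs is formed by adding all edges between them.

\begin{thm}\label{thm:exact}
There is an absolute constant $C_0$ with the following property. If $G$ has $N$ vertices and $h\ge\max\{\hom(G),C_0\sqrt N\}$ is an integer, then
\[ f(G)\ge N/h.\]
Equality holds if and only if $G$ or its complement is a join of graphs $hK_{s_1},\dots,hK_{s_L}$.
\end{thm}

The examples with all $s_i$ equal appear in \cite{NT}. In the form used in \cite{JKLY}, the theorem says that $N>(k-1)(n-1)$ forces $f(G)\ge k$ or $\hom(G)\ge n$ as soon as $n=\Omega(k)$, in place of $n=\Omega(k^9)$. Taking $h=\lceil C_0\hom(G)\rceil$ also gives the second conjecture of Narayanan and Tomon. The range of $h$ cannot be enlarged by more than a constant factor.

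\begin{prop}\label{prop:sharp}
There is $c>0$ such that for infinitely many $N$ there are an integer $h\ge c\sqrt N$ and an $N$-vertex graph $G$ with $\hom(G)\le h$ and $f(G)<N/h$.
\end{prop}

Section 2 proves Theorem \ref{thm:ramsey}. Section 3 develops tools for Theorem \ref{thm:exact}, which is proved in Section 4 along with Proposition \ref{prop:sharp}. We close with some open questions.

Throughout, ${\bf u}$ is the indicator vector of $N_G(u)$, restricted to the coordinates under discussion. We often use the Caro--Wei bound $\alpha(G)\ge\sum_v1/(d(v)+1)$, and its consequence $\alpha(G)\ge|V(G)|/(\bar d+1)$ for average degree $\bar d$, which we call Tur\'an's theorem (see \cite{AS}).

\section{Subgraphs of given order in Ramsey graphs}

We follow the idea of \cite{JKLY} of biasing a random vertex set by a random combination of neighbourhoods. Our bias is exponential. A small set can then be drawn from the tail of this combination, which gains the logarithmic factor. The first subsection collects two tools and the second contains the proof.

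\subsection{Anti-concentration and richness}

\begin{prop}\label{prop:local}
Let $X$ be a sum of independent Bernoulli variables with signs $\pm1$, with mean $\mu$ and variance $\tau^2>0$. Then for all $c$,
\[\mb P(X=c)=O\big(\tau^{-1}\min\{1,\tau^2/(c-\mu)^2\}\big).\]
\end{prop}

\begin{proof}
For $\tau\le1$ use Chebyshev's inequality. Otherwise split $X$ into two independent sums of variance at least $\tau^2/4$. Each has point probabilities $O(1/\tau)$ by the Kolmogorov--Rogozin inequality. If $X=c$ then one of them is at least $|c-\mu|/2$ from its mean. Apply Chebyshev's inequality to that sum and the point bound to the other.
\end{proof}

The bound has integral $O(1)$ as a function of $\mu$. We also need a lemma of Kwan, Sah, Sauermann and Sawhney \cite[Section 4]{KSSS}, with their parameter $\alpha$ set to $1/5$.

\begin{lem}\label{lem:rich}
For each $C$ there is $\rho\in(0,1)$ such that for large $N$ and $\sqrt N\le x\le\rho N$, every $N$-vertex $C$-Ramsey graph has a set $V'$ of $n\ge x$ vertices with the following property. If $S\sub V'$ and $|S|\ge(x/N)^\rho n$, then all but at most $n^{1/5}$ vertices $u\in V'$ satisfy $\rho|S|<|N_G(u)\cap S|<(1-\rho)|S|$.
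\end{lem}

\subsection{Proof of Theorem \ref{thm:ramsey}}

Take $\rho$ from Lemma \ref{lem:rich} for $2C$, and let $\gamma>0$ be small in terms of $\rho$. We may assume that $m$ is large. Put $m_0=\min\{m,\lfloor\gamma N\rfloor\}$ and set aside a set $F$ of $m-m_0$ vertices. The other $N'\ge N/2$ vertices induce a $2C$-Ramsey graph. Let $\ell=\ln(N'/m_0)$, which is large in terms of $\rho$. Lemma \ref{lem:rich} with $x=\sqrt{N'm_0}$ gives a set $V'$ of $n\ge m_0e^{\ell/2}$ vertices, and applies to its subsets of size at least $\delta n$, where $\delta=e^{-\rho\ell/2}$.

We need a weighted form of this property. Let $\nu$ be a probability measure on $V'$ with atoms at most $1/(2\delta n)$. It is a mixture of uniform measures on its level sets, and those of size less than $\delta n$ have total weight at most $1/2$. At most $2n^{1/5}$ vertices are exceptional for half of the remaining weight. Hence
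\begin{equation}\label{eq:rich}
\rho/4\le\nu(N_G(u))\le1-\rho/4\quad\text{for all but at most $2n^{1/5}$ vertices $u\in V'$.}
\end{equation}

Set $k=\lfloor\gamma\min\{m_0,(m_0^2\ell)^{1/3}\}\rfloor$ and $\lambda=k/m_0$. Then $k\le n^{2/3}$, $\lambda\le1$ and $k\lambda^2\le\gamma^3\ell$. Choose distinct $u_1,\dots,u_k\in V'$ uniformly at random, forming a set $U$, and independent uniform $t_1,\dots,t_k\in[-1,1]$. Let $\xi=\lambda\sum_it_i{\bf u}_i$. Choose $W\sub V'\sm U$ of size $m_0-k$ with probability proportional to $\exp(\sum_{v\in W}\xi_v)$. Our subgraph is $G[F\cup U\cup W]$.

Let $\mc E$ be the event that $|\xi_v|>\rho\ell/10$ for at most $m_0/10$ vertices $v\in V'$. By Hoeffding's inequality the expected number of such vertices is at most $N'e^{-2\ell}=m_0e^{-\ell}$, so $\mb P(\mc E)\ge1/2$. We claim that
\begin{equation}\label{eq:pair}
\mb P(\mc E\text{ holds and $u_1,u_2$ have equal degree})=O_C(1/k).
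\end{equation}
By symmetry, some outcome then has $O_C(k)$ pairs of equal degree in $U$. Tur\'an's theorem gives $\Omega_C(k)$ distinct degrees, as required.

To prove \eqref{eq:pair}, condition on $u_i,t_i$ for $i\ge3$ and let $\xi'=\lambda\sum_{i\ge3}t_i{\bf u}_i$. As $|\xi_v-\xi'_v|\le2$, we may assume that
\[A=\{v\in V'\sm\{u_3,\dots,u_k\}:|\xi'_v|\le\rho\ell/10+2\}\]
omits at most $m_0/10$ vertices of $V'\sm\{u_3,\dots,u_k\}$. The probability measure $\nu(v)\propto e^{\xi'_v}$ on $A$ has atoms at most $e^{\rho\ell/4}/n$. Apply \eqref{eq:rich} to $\nu$, and then to $\nu$ conditioned on $N_G(u_1)$. Except with probability $O(n^{-4/5})=O(1/k)$, both
\[A_0=(A\sm U)\cap N_G(u_1)\cap N_G(u_2),\qquad A_1=\big((A\sm U)\cap N_G(u_1)\big)\sm N_G(u_2)\]
have measure at least $\rho^2/20$. Fix such $u_1,u_2$ and put $z={\bf u}_1-{\bf u}_2$. Their degrees agree when $z\cdot{\bf 1}_W$ equals a certain fixed integer $c$.

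Given $t_1,t_2$, let $p_v=e^{a+\xi_v}/(1+e^{a+\xi_v})$ for $v\in V'\sm U$, where $a$ is chosen so that $\sum p_v=m_0-k$. On $A\sm U$ these numbers sum to at least $m_0/2$ and are within a factor $e^{\rho\ell/5+8}$ of each other. So there they are at most $1/2$, and hence $p_v=\Theta(m_0\nu(v))$. Thus $q_v=p_v(1-p_v)$ sums to $\Omega_C(m_0)$ on each of $A_0$ and $A_1$.

Let $W^*$ contain each $v$ independently with probability $p_v$. Then $W$ is distributed as $W^*$ conditioned on $|W^*|=m_0-k$. This event has probability $\Omega(m_0^{-1/2})$ by Chebyshev's inequality, as an integer mean of a sum of independent Bernoulli variables is its mode \cite{Dar}. Given $W^*\sm A_0$, which determines $z\cdot{\bf 1}_{W^*}$, the event has probability $O_C(m_0^{-1/2})$. Proposition \ref{prop:local} therefore gives
\[\mb P(z\cdot{\bf 1}_W=c\mid t_1,t_2)=O_C\big(m_0^{-1/2}\min\{1,m_0/(c-z\cdot p)^2\}\big).\]
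Write $(t_1,t_2)=(t+s,t-s)$ and $\bar z=\sum q_vz_v/\sum q_v$. Since $\sum p_v$ is constant, $\partial p_v/\partial s=\lambda q_v(z_v-\bar z)$. As $z$ is $0$ on $A_0$ and $1$ on $A_1$,
\[\frac{\partial}{\partial s}(z\cdot p)=\lambda\sum_vq_v(z_v-\bar z)^2=\Omega_C(\lambda m_0)=\Omega_C(k).\]
Integrating over $s$ and then over $t$ proves \eqref{eq:pair}.

For tightness we argue as in \cite{BS}. By Hoeffding's inequality and a union bound, whp all sets $S\sub T$ in $G_{N,1/2}$ with $|T|=m\le N/2$ satisfy
\[\Big|\sum_{u\in S}\big(d_T(u)-\tfrac{m-1}2\big)\Big|=O\big(m\sqrt{|S|\log(N/m)}\big).\]
If $T$ induces $k\ge2$ distinct degrees, then some $S$ of size at most $k$ makes the left side $\Omega(k^2)$. Hence $k^3=O(m^2\log(N/m))$, and trivially $k\le m$. \qed

\section{Separating neighbourhoods}

This section shows that either many vertices can be given well-separated random degrees, or the neighbourhoods form few clusters once a few coordinates are ignored. Measuring separation by small-ball probabilities under a random probability vector comes from \cite{JKLY,LP1}. We first construct such distributions without logarithmic loss, and then prove the dichotomy.

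\subsection{Tests}

A \emph{test} on a finite set $R$ is a random vector $y\in[-1,1]^R$. The next lemma shows that a test only has to succeed with constant probability.

\begin{lem}\label{lem:test}
For every test $y$ on $R$ there is a random set $W\sub R$ such that, whenever $z\in\{0,\pm1\}^R$ and $b>0$ satisfy $\mb P(|z\cdot y|\ge b)\ge1/10$, we have $\max_c\mb P(z\cdot{\bf 1}_W=c)=O(1/b)$.
\end{lem}

\begin{proof}
Take independent copies $y^1,y^2,\dots$ of $y$ and independent uniform $t_j\in[-1,1]$. Put $\lambda_j=0.02\cdot0.95^j$ and $p=\frac12{\bf 1}+\sum_{j\ge1}\lambda_jt_jy^j\in[0.1,0.9]^R$. Let $W$ contain each $v$ independently with probability $p_v$.

Let $J$ be the least $j$ with $|z\cdot y^j|\ge b$. Given all $y^j$ and all $t_j$ with $j\ne J$, the mean $z\cdot p$ is uniform on an interval of length at least $2\lambda_Jb$. The variance of $z\cdot{\bf 1}_W$ given $p$ is always $\Theta(|\supp z|)$. Integrating Proposition \ref{prop:local} bounds the probability by $O(\mb E[\lambda_J^{-1}]/b)$. Finally $\mb E[\lambda_J^{-1}]=O(1)$, since $\mb P(J=j)\le0.9^{j-1}$.
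\end{proof}

For a subspace $\mc T\le\mb R^R$, let $\supp\mc T$ be the union of the supports of its vectors. For an integer $B\ge1$, call $\mc S\le\mb R^R$ \emph{$B$-spread} if $|\supp\mc T|\ge B\dim\mc T$ for all $\mc T\le\mc S$. We obtain a test from such a space by rescaling coordinates, as in Forster \cite{For} and Cohen et al.\ \cite{CLM}, and truncating a Gaussian vector.

\begin{lem}\label{lem:spread}
If $\mc S$ is $B$-spread then there is a test $y$ with $\mb P(|z\cdot y|\ge B/100)\ge1/4$ for every $z\in\{0,\pm1\}^R$ that differs from some non-zero $s\in\mc S$ in at most $B/20$ coordinates.
\end{lem}

\begin{proof}
We may assume $\mc S\ne0$. Let $c_v$, $v\in R$, be the columns of a matrix whose rows are a basis of $\mc S$. Deleting a set $Z$ of columns lowers the rank by at most $|Z|/B$. By Edmonds' base packing theorem \cite{Edm}, this implies that the columns contain $B$ disjoint bases. For $x\in[0,\infty)^R$ let
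\[\Phi(x)=\ln\det\Big(\sum_ve^{-x_v}c_vc_v^T\Big)+\frac2B\sum_vx_v.\]
One of the bases has $x$-weight at most $\sum x_v/B$. So $\Phi(x)-\sum x_v/B$ is bounded below by the Cauchy--Binet formula, and $\Phi$ attains a minimum at some $x$. Let $\Pi$ be the orthogonal projection onto $\{(e^{-x_v/2}s_v)_v:s\in\mc S\}$. Then $0\le\partial\Phi/\partial x_v=2/B-\Pi_{vv}$.

Let $\xi=\sqrt{B/2}\,\Pi\zeta$ with $\zeta$ a standard Gaussian vector, so each $\xi_v$ has variance at most $1$. Let $\phi$ truncate each coordinate to $[-6,6]$, and put $y=\phi(\xi)/6$.

Given $z$ and $s$, let $\eta$ be the unit vector in the direction $(e^{-x_v/2}s_v)_v$, and let $\delta=\sqrt{B/2}\,\eta$. As $|\eta_v|\le\sqrt{\Pi_{vv}}$, we have $\|\delta\|_\infty\le1$, and so $\|\delta\|_1\ge\|\delta\|_2^2=B/2$. By the inequalities of Chebyshev and Markov, with probability at least $0.92$ the coordinates with $|\xi_v|\le5$ carry half of $\|\delta\|_1$. Since $z_v=\operatorname{sign}\delta_v$ wherever $z_v=s_v$, on this event
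\[z\cdot\big(\phi(\xi+\delta)-\phi(\xi)\big)\ge B/4-2B/20=3B/20.\]
So one of $|z\cdot\phi(\xi)|$ and $|z\cdot\phi(\xi+\delta)|$ is at least $3B/40$. The total variation distance between $\zeta$ and $\zeta+\eta$ is less than $0.4$. Hence $2\mb P(|z\cdot y|\ge B/80)+0.4\ge0.92$.
\end{proof}

\subsection{A dichotomy}

Given $b$, say that a test $y$ \emph{separates} $u$ and $u'$ if $\mb P(|({\bf u}-{\bf u}')\cdot y|\ge b/100)\ge1/4$.

\begin{lem}\label{lem:dich}
Let $A,R\sub V(G)$, let $A$ be partitioned into classes, and let $b,m\ge1$ be integers. There is a test $y$ on $R$ for which one of the following holds.
\begin{enumerate}[(a)]
\item There are $m$ disjoint pairs, each inside a class, such that $y$ separates any two of these $2m$ vertices that lie in the same class.
\item There are $R_1\sub R$ with $|R_1|\le80b(m-1)$ and a refinement of the classes into \emph{clusters}, adding at most $2(m-1)$ parts, with these properties. Two vertices of one cluster differ in at most $2b$ coordinates of $R\sm R_1$. Two vertices in different clusters of one class differ in at least $38b$ such coordinates and are separated by $y$.
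\end{enumerate}
\end{lem}

\begin{proof}
Note that (a) holds if the classes contain non-empty, pairwise separated sets $M_c$ with $\sum_c(|M_c|-1)\ge2m-1$; here separation is only required within each $M_c$.

Fix a root in each class, and let $z_u\in\mb R^R$ be ${\bf u}$ minus the vector of its root. Take a maximal linearly independent family of the $z_u$ whose span $\mc S$ is $b$-spread. If $\dim\mc S\ge2m-1$, then these vertices and the roots give (a), by Lemma \ref{lem:spread}.

Otherwise put $B=40b$, choose $\mc T\le\mc S$ to maximise $B\dim\mc T-|\supp\mc T|$, and let $R_1=\supp\mc T$. Then $|R_1|\le B\dim\mc S\le80b(m-1)$. The restriction $\mc S'$ of $\mc S$ to $R\sm R_1$ is $B$-spread, as the preimage of a violating subspace would improve on $\mc T$.

We claim that on $R\sm R_1$ each $z_u$ differs from some $s_u\in\mc S'$ in fewer than $b$ coordinates. Suppose $z_u\notin\mc S$. By maximality some $\mc U\le\mc S+\langle z_u\rangle$ has $|\supp\mc U|<b\dim\mc U$. As $\mc U\not\le\mc S$, it contains $z_u-s$ for some $s\in\mc S$. Put $e=|\supp\mc U\sm R_1|$ and $d=\dim(\mc U\cap\mc S)-\dim(\mc U\cap\mc T)$. The support of $\mc U\cap\mc T$ lies in $R_1$ and has size at least $b\dim(\mc U\cap\mc T)$, so $e<b(d+1)$. Comparing $\mc T$ with $\mc T+(\mc U\cap\mc S)$ gives $e\ge Bd$. Hence $d=0$ and $e<b$, proving the claim.

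Split each class into clusters according to $s_u$, and take $y$ from Lemma \ref{lem:spread} for $\mc S'$, extended by zero. Non-zero vectors of $\mc S'$ have support of size at least $40b$, so the clusters have the stated properties. If more than $2(m-1)$ parts were added, then one vertex from each cluster gives (a).
\end{proof}

\section{The exact bound}

As in \cite{NT,JKLY}, we approximate $G$ by a blowup, find distinct degrees within each part, and shift the parts against each other by varying their sizes. The first subsection treats one part and the second combines the parts. In both, every loss is bounded by a small multiple of the surplus of degrees obtained. The following two subsections show that a largest approximate blowup must cover all of $G$.

\subsection{A single part}

Let $\Gamma$ be a graph whose edges have signs $\varepsilon_{vw}=\pm1$. Let $P$ be a set of $n\ge1$ vertices and $g:P\to\mb Z$. We build a set $W\sub V(\Gamma)$ gradually. A vertex is \emph{fixed} once we have decided whether it lies in $W$, and \emph{free} until then. The \emph{value} of $v\in P$ is $g(v)+\sum_{w\in N_\Gamma(v)\cap W}\varepsilon_{vw}$.

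The values still possible for a free $v\in P$ form an interval $I(v)$ of integers. Its size is one more than the number of free neighbours of $v$, and it can only shrink. To \emph{pick} $v$ is to put it in $W$ and fix its free neighbours so that it gets a chosen value in $I(v)$.

\begin{lem}\label{lem:part}
Suppose that $\alpha(\Gamma[P])\le h$, that vertices of $P$ have closed neighbourhoods of size at most $D\le10^{-4}h$, and that no vertex has more than $2n/3$ neighbours in $P$. Let $S_0\sub\mb Z$ be finite. We can make picks whose values, together with $S_0$, form a set $S$ of size $s=n/h+\sigma$ with $\sigma\ge0$. Only the closed neighbourhoods of at most $4s$ vertices of $P$ become fixed, and the following hold.
\begin{enumerate}[(i)]
\item A longest interval $S^*\sub S$ satisfies $|S\sm S^*|=O(\sigma)$.
\item At some moment when only $O(\sigma D)$ vertices are fixed, every free $v\in P$ has $I(v)\sub S$, and $O(\sigma n)$ edges join free vertices of $P$ to free vertices outside $P$.
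\item Only $O(\sigma(D+s))$ vertices outside $P$ become fixed.
\end{enumerate}
\end{lem}

The idea is to collect values from the outside inwards, because extreme values are the first to become unavailable.

\begin{proof}
A \emph{run} starts with the values $S_0$ collected. It may have an \emph{opening}, in which we pick one vertex, collect its value, and fix arbitrarily the closed neighbourhoods of at most two more vertices of $P$. It then proceeds in steps for as long as possible. Odd steps collect the largest, and even steps the smallest, uncollected value lying in $I(v)$ for some free $v\in P$. Among the vertices offering this value we pick one with fewest free neighbours outside $P$.

Let $S$ be the final set of a run and $q=|S\sm S^*|$. After $2q+2$ steps, or at the end if that is earlier, all free $v\in P$ have $I(v)\sub S$. Indeed, one of the first $q+1$ pairs of steps collects two values of $S^*$, and every uncollected value available later lies between them. These vertices then have fewer than $|S^*|$ free neighbours, so by Tur\'an's theorem
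\begin{equation}\label{eq:run}
n\le(s-q)h+(2q+5)D.
\end{equation}
At any time when the set $Q$ of free vertices of $P$ has all its intervals in $S$, the Caro--Wei bound and $1/x\ge1/s+(s-x)/s^2$ give
\begin{equation}\label{eq:def}
\sum_{v\in Q}\big(s-1-d_Q(v)\big)\le s(sh-|Q|).
\end{equation}
The term for $v$ bounds both $s-|I(v)|$ and the number of free neighbours of $v$ outside $P$.

If some run has $\sigma=s-n/h\ge1/100$, we use it. By \eqref{eq:run} it has $q=O(\sigma)$, and we take the moment in (ii) to be the one found above.

Suppose no run has $\sigma\ge1/100$. By \eqref{eq:run}, every run has $q=0$ and $|s-n/h|<1/100$, so all runs have the same $s$. By \eqref{eq:def}, in every run at least $0.9n$ vertices are free with $I(v)=S$ after two steps.

Let $Z_0$ be the set fixed in the first two steps of a run with no opening. Vertices of $P\sm Z_0$ have fewer than $s$ neighbours outside $Z_0$. Given $a\in P$, consider all openings that pick $a$ and fix $Z_0$. After any of them all intervals have size at most $s$, so $0.9n$ vertices already have $I(v)$ equal to the final set of the run. Changing the decision for one vertex alters at most $2n/3$ intervals, so it does not alter the final set. Thus all these runs have the same final set, which must contain the whole initial interval of $a$.

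It follows that all initial intervals have size at most $s$. So the final set of any run is the initial interval of $0.9n$ vertices, and is the same for all runs. This set contains every initial interval. We use a run with no opening and take the moment in (ii) to be the start. Here $q=0$, and $\sigma\ge0$ by Tur\'an's theorem.

In both cases the number of edges in (ii) is at most $sn$, and is $O(\sigma sh)$ by \eqref{eq:def}. The first bound is $O(\sigma n)$ if $\sigma\ge s/2$, and the second is otherwise.

For (iii) we may assume $\sigma<s/4$, as at most $4sD$ vertices are fixed. Consider the time after $j$ steps, where $j+1\ge20\sigma$ and the moment in (ii) has been reached. This excludes $O(\sigma)$ steps. We have $|Q|\ge sh/2$ and $sh-|Q|\le2\sigma h+jD$. The next value to be collected has at least $\lfloor j/2\rfloor$ elements of $S$ on each side, so a vertex of $Q$ not offering it has $s-|I(v)|\ge(j+1)/2$. By \eqref{eq:def} there are at most $sh/4$ such vertices. So at least $sh/4\ge n/4$ vertices offer the value, and by (ii) the one picked has $O(\sigma)$ free neighbours outside $P$. Summing over the steps gives (iii).
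\end{proof}

\subsection{Frames}

Until the end of the proof of Theorem \ref{thm:exact}, we fix $G$ and $h$ as in that theorem, write $V=V(G)$, and assume $f(G)\le N/h$. Set
\[k=\lceil N/h\rceil,\qquad \LL=(h/k)^{1/10},\qquad b=\lceil\LL^2k\rceil,\qquad D=\lceil\LL^3k\rceil.\]
As $1\le N/h\le h/C_0^2$, we can make $\LL$ as large as we wish. Implicit constants are absolute, and $o(x)$ denotes a quantity at most $\epsilon x$, where $\epsilon\to0$ as $\LL\to\infty$.

\begin{dfn}
Let $V_1,\dots,V_L$ be disjoint sets with union $X$, and let $a\le100\LL$. A vertex $u\in V$ is \emph{$a$-light}, with \emph{pattern} $\pi(u)\in\{0,1\}^L$, if for each $j$ at most $a|V_j|/h$ vertices $v\in V_j\sm\{u\}$ have ${\bf u}_v\ne\pi(u)_j$. Such $v$ are the \emph{errors} of $u$.

The sets form an \emph{$a$-frame} if each has size at least $h/a$, all vertices of $X$ are $a$-light, and two vertices of $X$ have the same pattern exactly when they lie in the same part. We allow $L=0$.
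\end{dfn}

Write $(H_{ij})_j$ for the pattern of $V_i$. Counting edges shows that $H$ is symmetric. An $a$-light vertex has at most $ak$ errors. Keeping at least half of every part turns an $a$-frame into a $2a$-frame, and $a$-light vertices into $2a$-light ones.

Let $\Delta_i$ be the largest number of errors of a vertex of $V_i$, and let $\ell_i=2(|V_i|/h+\Delta_i+1)$. Given $W_0\sub V\sm X$, put $g(u)=|N_G(u)\cap W_0|$. Call a light vertex $u$ \emph{central} if it has the pattern of some $V_i$ and $|g(u)-g(v)|\le\ell_i$ for more than half of all $v\in V_i$. Otherwise call it \emph{outlying}. Two central vertices with the pattern of $V_i$ have $g$-values within $2\ell_i=O(\LL k)$ of each other.

\begin{lem}\label{lem:frame}
Consider a $100\LL$-frame, and let $r=N-|X|$.
\begin{enumerate}[(A)]
\item Let $M\sub W_0\sub V\sm X$, where the vertices of $M$ are light and have no errors. Then $X$ has $O(r)$ outlying vertices, and $(\pi(u),g(u))$ takes $O(r/h)$ values on the outlying vertices of $M$.
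\item Let $Y\sub V\sm X$. For $v\in V_i$, also count $w\in Y$ as an error if ${\bf v}_w$ differs from a fixed majority value over $V_i$. Suppose each $v\in X$ has fewer than $D$ errors. Then there are $Z\sub V$ with $|Z|=o(r)$ and $T\sub[L]$ with $\sum_{i\notin T}|V_i|=O(r)$ such that, writing $Q_i=V_i\sm Z$:
\begin{itemize}
\item for $i\in T$, $|Q_i|\ge h/2$ and each vertex of $Q_i$ has at most $2|Q_i|/h$ errors in $Q_i$;
\item $\sum_ie_i=O(r/h)$, where $e_i|V_i|$ is the total number of errors that vertices of $Q_i$ have outside $V_i\cup Z$;
\item for distinct $i,j\in T$, the patterns of $V_i$ and $V_j$ differ in coordinate $i$ or $j$.
\end{itemize}
\item If $r=0$ then $f(G)=N/h$, and $G$ or its complement is a join of graphs $hK_{s_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the three statements together, taking any of $M,W_0,Y$ that is not mentioned to be empty. We build a set $W$ with $W\sm(X\cup Y)=W_0$.

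\medskip\noindent{\bf Collecting values.}
Let $\Gamma$ be the graph of errors on $X\cup Y$, with sign $+1$ on edges of $G$ and $-1$ on non-edges. Label the parts in increasing order of size. At turn $i$ apply Lemma \ref{lem:part} to the free vertices of $\Gamma$, with $P$ the free part of $V_i$. As the function on $P$ use $g(v)-H_{ii}$ plus the signed count of errors already in $W$. As $S_0$ use the $g$-values of the vertices of $M$ with the pattern of $V_i$. This gives numbers $s_i$ and $\sigma_i$.

A \emph{class} is the pattern of a part or of a vertex of $M$. For a class $c$ that is not the pattern of a part, let $s_c=\sigma_c$ be the number of $g$-values on its vertices in $M$. Put $\sigma=\sum_c\sigma_c$. For each value in each class keep one \emph{representative}, which is a pick or a vertex of $M$.

Suppose we complete $W$ by adding $x_j$ free vertices from each $V_j$. A representative $u$ then has degree
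\[\text{its value}+\sum_j\pi(u)_jx_j+\text{a constant depending only on its class}.\]
In particular, representatives of one class have distinct degrees, so $s_c\le k$.

If there are fewer than $2k$ representatives before a turn, then there are fewer than $3k$ after it. So at most $12k(1+100\LL|V_j|/h)=o(|V_j|)$ vertices of each $V_j$ are fixed, and the hypotheses of Lemma \ref{lem:part} persist. In fact the number of representatives is always below $2k$. Otherwise, at the first opportunity take $2k$ of them and choose all $x_j$ uniformly and independently. The expected number of pairs with equal degree is $O(k^2\LL/h)=o(k)$, which gives $f(G)>k$.

Let $Z$ consist of the vertices fixed in the turn of a part not containing them, and those fixed in their own turn before the moment in Lemma \ref{lem:part}(ii). Then $|Z|=O(\sigma D)=o(\sigma h)$. Also $\Gamma[Q_i]$ has maximum degree less than $s_i$, and $(1-o(1))|V_i|\le|Q_i|\le s_ih$. We have
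\begin{equation}\label{eq:sums}
\sum_cs_c\ge\frac{|X|-|Z|}h+\sigma,\qquad\sum_i(s_ih-|Q_i|)=O(\sigma h),\qquad\sum_ie_i=O(\sigma).
\end{equation}
For the last estimate, (ii) gives $O(\sigma_i|V_i|)$ errors from $Q_i$ to $Y\sm Z$ and the later $Q_j$. By the order of the parts, each adds at most $2/|V_i|$ to the sum.

Let $T$ be the set of $i$ with $|Q_i|\ge0.99s_ih$ and $e_i\le s_i/100$. By \eqref{eq:sums}, the classes outside $T$ have $O(\sigma)$ representatives. Write $s(F)=\sum_{i\in F}s_i$.

\medskip\noindent{\bf The structure of $T$.}
Call $H_{ii}$ the \emph{type} of $i$. Distinct $i,j\in T$ of the same type have $H_{ij}\ne H_{ii}$. Otherwise the independent sets of $\Gamma[Q_i\cup Q_j]$ are homogeneous in $G$, and by the Caro--Wei bound and convexity one of them has size at least $2\cdot0.99h/1.02>h$. This implies the last item of (B), which is automatic for different types.

Split $T$ by type into $T^+$ and $T^-$, with $s(T^-)\le s(T^+)$. We claim that
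\begin{equation}\label{eq:types}
s(T^+)s(T^-)=O(\sigma h).
\end{equation}
We use Fajtlowicz's bound $\alpha\ge2n/(\Delta+\omega+1)$ for an $n$-vertex graph with maximum degree $\Delta$ and clique number $\omega$ (see \cite{Faj}). For each $j\in T$ in turn, we choose a clique $C_j$ of $\Gamma[Q_j]$. We avoid the vertices with more than $20e_j$ errors outside $V_j\cup Z$, and the $o(|V_j|)$ errors of the at most $2k$ vertices in earlier cliques. At least $0.9s_jh$ vertices remain, so we can take $s_j/2\le|C_j|\le s_j$.

For $i\in T$, let $C^i$ be the union of the $C_j$ with $j\in T$ of the other type and $H_{ij}=H_{ii}$. Together with any independent set of $\Gamma[Q_i]$ that avoids its errors, $C^i$ is homogeneous in $G$. Tur\'an's theorem gives
\[s_i|C^i|\le s_ih-|Q_i|+e_\Gamma(C^i,Q_i).\]
Sum over $i\in T$. Each pair $i,j$ of different types contributes at least $s_is_j/2$ on the left. The right side sums to at most $O(\sigma h)+\sum_j20s_je_j=O(\sigma h)$. This proves \eqref{eq:types}.

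\medskip\noindent{\bf Shifting the parts.}
Let $p$ be a large absolute constant and $w=s(T)<2k$. A pair $\{i,i'\}\sub T$ has \emph{weight} $s_is_{i'}$ and \emph{support} $\{j\in T:H_{ij}\ne H_{i'j}\}$. The support always contains $i$ or $i'$, and for a pair inside $T^+$ it meets $T^+$ in exactly $\{i,i'\}$. Call the pair \emph{close} if its support has fewer than $p$ elements.

Let $T_0$ consist of $T^-$ and each $j\in T^+$ for which the close pairs meeting $T^-$ with $j$ in their support have total weight above $pws_j$. Double counting gives $s(T_0)\le2s(T^-)$. \emph{Protect} all close pairs, and all pairs inside $T^+$ that are not inside $T_0$. Unprotected pairs meet $T_0$, so by \eqref{eq:types} their total weight is at most $2ws(T^-)=O(\sigma h)$.

For non-empty $F\sub T_0$, the close pairs with support inside $F$ all meet $F$, so their total weight is at most $ws(F)$. Hence for some $j\in F$, those with $j$ in their support have weight at most $pws_j$. Order $T_0$ from last to first by repeatedly removing such a $j$, and place $T\sm T_0$ after $T_0$. For every $j\in T$, the protected pairs whose support ends with $j$ now have weight at most $(p+1)ws_j$.

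First choose the $x_j$ with $j\notin T$ uniformly. Then choose the others in order, each uniformly among the values that give no equal degrees between representatives of a protected pair whose support ends with $j$. This forbids at most $(p+1)ws_j$ out of at least $s_jh/2$ values, a proportion $o(1)$.

Two representatives of different classes have equal degree with probability $O(\LL/h)$, as we see from the last variable in which their patterns differ. So classes outside $T$ contribute $O(\sigma k\LL/h)=o(\sigma)$ coincidences in expectation.

For an unprotected pair, consider the last $p$ variables of its support and condition on everything chosen before the first of them. Their joint law is pointwise at most twice that of independent uniform variables. A signed sum of such uniform variables is log-concave with standard deviation $\Omega(h\sqrt p)$, so it has point probabilities $O(1/(h\sqrt p))$. Unprotected pairs thus contribute $O(\sigma/\sqrt p)$ coincidences in expectation.

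Some outcome therefore has at most $\sigma/4$ coincidences. By \eqref{eq:sums},
\begin{equation}\label{eq:main}
N/h\ge f(G)\ge|X|/h+\sigma/2.
\end{equation}
Hence $\sigma\le2r/h$, and (B) follows.

\medskip\noindent{\bf Statements (A) and (C).}
Let $\epsilon>0$ be a small absolute constant. Classes with $\sigma_c\ge\epsilon s_c$ account for only $O(\sigma)$ values and $O(\sigma h)$ vertices of $X$. Consider any other class $i$, with its sets $S$ and $S^*$, at the moment in (ii). Each $v\in Q_i$ has $I(v)\sub S^*$ or $I(v)\sub S\sm S^*$. By Tur\'an's theorem at most $|S\sm S^*|h=O(\sigma_ih)$ are of the second kind. Those of the first kind therefore form a majority of $V_i$, and have $g(v)$ within $\Delta_i+1$ of $S^*$. As $|S^*|\le2|V_i|/h$, they are central, and so are the vertices of $M$ in this class with value in $S^*$. Summing over $i$ proves (A).

If $r=0$, then \eqref{eq:main} gives $f(G)=N/h$ and $\sigma=0$. So $Z=\es$, $|V_i|=s_ih$, $e_i=0$ and $T=T^+=[L]$. By the case of equality in Tur\'an's theorem, $\Gamma[V_i]=hK_{s_i}$. All parts have the same type and $H_{ij}\ne H_{ii}$ for $i\ne j$, which proves (C).
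\end{proof}

\subsection{Clusters}

We first restate (A) for vertices that have errors. Consider a $10\LL$-frame with $r=N-|X|$, and let $m=\lfloor Kr/h\rfloor+1=O(k)$, where $K$ is a large absolute constant. Given a set $M$ of at most $2m$ vertices that are $10\LL$-light, let $X_M$ be obtained from $X$ by deleting $M$ and all its errors. This removes $o(|V_j|)$ vertices from each $V_j$, and $o(mh)$ in total. Applying (A) to the resulting $20\LL$-frame shows that, for any $W_0$ with $M\sub W_0\sub V\sm X_M$,
\begin{equation}\label{eq:marked}
(\pi,g)\text{ takes fewer than $m/4$ values on the outlying vertices of }M.
\end{equation}

\begin{lem}\label{lem:cluster}
For such a frame, let $A\supset X$ be a set of $10\LL$-light vertices, divided into classes by pattern, and let $R\sub V\sm X$. Then Lemma \ref{lem:dich}(b) holds with $|R_1|=o(r)$ and at most $L+O(r/h)$ clusters. Moreover, there are clusters $P_i$ with $\sum_i|V_i\sm P_i|=O(r)$.
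\end{lem}

\begin{proof}
Suppose that Lemma \ref{lem:dich}(a) holds, with vertex set $M$. Apply Lemma \ref{lem:test} to the restriction of $y$ to $R\sm M$, and put $W_0=W\cup M$. As $|M|=o(b)$, the difference $g(u)-g(u')$ has point probabilities $O(1/b)$ for separated $u,u'$. Since $\LL k=o(b)$, each of the $m$ pairs contains, with probability $1-o(1)$, an outlying vertex whose $(\pi,g)$ is unique in $M$. This contradicts \eqref{eq:marked}, so (b) holds.

By \eqref{eq:marked} with $W_0=M$, fewer than $m$ patterns in $A$ are not patterns of parts. The bounds on $|R_1|$ and on the number of clusters follow from $m-1\le Kr/h$.

Let $P_i$ be a cluster with the largest intersection with $V_i$. At least $|V_i||V_i\sm P_i|/2$ pairs in $V_i$ are separated. Take $W_0\sub R$ from Lemma \ref{lem:test} for $y$. Each such pair contains an outlying vertex with probability at least $1/2$, so the expected number of outlying vertices in $V_i$ is at least $|V_i\sm P_i|/4$. Now apply (A) with $M=\es$.
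\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

In an induced subgraph of a join of graphs $hK_{s_i}$, the $i$th factor contributes at most $s_i$ degrees. So these joins and their complements have $f\le N/h$. By Lemma \ref{lem:frame}(C), it remains to show that our graph $G$ has a $\LL$-frame covering $V$. Take a $\LL$-frame with $r=N-|X|$ as small as possible, and suppose that $r>0$. We will construct a better one.

\medskip\noindent{\bf Step 1: making almost all vertices light.}
Apply Lemma \ref{lem:cluster} with $A=X$ and $R=V\sm X$, and apply (B) with $Y=\es$. Keep the sets $V_i'=V_i\cap P_i$ for which $i\in T$ and $|V_i'|\ge|V_i|/2$. Their patterns remain distinct by the last item of (B), so they form a $2\LL$-frame. Its union $X'$ misses $O(r)$ vertices.

Let $Y=V\sm(X'\cup R_1)$. Two vertices of $V_i'$ differ in at most $2b+2\LL k\le3b$ coordinates of $Y$. An error of $v\in V_i'$ in $Y$ distinguishes $v$ from at least half of $V_i'$, so $v$ has at most $6b$ such errors. We may therefore apply (B) to this frame and $Y$. From now on $Z,T,Q_i,e_i$ refer to this second application.

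Obtain $A$ from $V$ by deleting $R_1$, $Z$ and, for each $i\in T$, all vertices outside $V_i'$ that are errors of more than $\LL|Q_i|/(100h)$ vertices of $Q_i$. Since $\sum e_i=O(r/h)$, we have $|V\sm A|=o(r)$. For $i\in T$, let $U_i$ consist of the vertices of $Q_i\cap A$ with at most $|Q_i|/h$ errors in $A\sm Q_i$. Discard $U_i$ if $|U_i|<|Q_i|/2$.

By the same bound on $\sum e_i$, the union $X_1$ of the remaining $U_i$ misses $O(r)$ vertices. These sets have size at least $h/4$ and form a $(\LL/50)$-frame, for which all of $A$ is $(\LL/50)$-light. Each vertex of $U_i$ has at most $6|U_i|/h$ errors in $A$.

\medskip\noindent{\bf Step 2: clustering.}
Apply Lemma \ref{lem:cluster} to this frame, the set $A$ and $R=A\sm X_1$, and let $y$ be the resulting test. Two vertices of $U_i$ differ in $O(k)$ coordinates of $R$, so each $U_i$ lies in one cluster. Call these clusters \emph{old} and the other $O(r/h)$ clusters \emph{new}. Delete the exceptional set given by the lemma, and then all new clusters with fewer than $2h/\LL$ vertices left. The remaining set $A'$ misses $o(r)$ vertices, and two vertices of one cluster differ in at most $3b$ coordinates of $A'$.

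For clusters $P,P'$, possibly equal, let $d$ be the mean of ${\bf u}_v$ over $P\times P'$. Comparing two independent random entries gives $2d(1-d)\le3b/|P|+3b/|P'|=o(1)$. Call $v\in P'$ a \emph{fault} of $u\in P$ if $v\ne u$ and ${\bf u}_v$ is not the integer nearest to $d$. This relation is symmetric.

Each $v\in P'$ has $d|P|\pm3b$ neighbours in $P$. So a fault of $u$ distinguishes $u$ from at least half of $P$, and hence every vertex has at most $6b$ faults. Since $b=o(|U_i|)$, the faults of a vertex in $X_1$ are exactly its errors.

\medskip\noindent{\bf Step 3: few vertices have many faults.}
Let $\kappa(P)=\max\{1,|P|/h\}$. Call $u\in P\sm X_1$ \emph{wild} if it has more than $\sqrt\LL\,\kappa(P)$ faults. We claim that at most $r/10$ vertices are wild.

Suppose not. Take $m$ as in \eqref{eq:marked} for the frame $(U_i)$, and let $M$ be a uniformly random set of $m$ wild vertices. Since $m-1=O(r/h)$, this is possible, and given $u\in M$ any other vertex lies in $M$ with probability $O(1/h)$. Call a fault of $u\in M$ \emph{private} if it is neither in $M$ nor a fault of another member of $M$. Each fault is private with probability $1-O(b/h)$. By Markov's inequality we can fix $M$ so that at least $m/2$ of its members $u$ are \emph{useful}: at least half of the faults of $u$ are private, and its cluster $P$ contains $O(\kappa(P))$ members of $M$.

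Take independent uniform signs $\zeta_u$ for $u\in M$. Define a test by $y'_v=\zeta_u(2{\bf u}_v-1)$ if $v$ is a private fault of $u$, and $y'_v=0$ otherwise. Let $u\in P$ be useful and $u'\in P$. The coefficient of $\zeta_u$ in $({\bf u}-{\bf u}')\cdot y'$ is at least the number of private faults of $u$ other than $u'$ and the faults of $u'$. This is at least $\sqrt\LL\,\kappa(P)/4$ for all other $u'\in M\cap P$ and, by double counting, for all but $O(b)$ vertices $u'\in P$. For such $u'$, the inner product has at least this absolute value with probability at least $1/2$.

Regard $y'$, and $y$ with the coordinates in $M$ deleted, as tests on the complement of $(X_1)_M\cup M$. Apply Lemma \ref{lem:test} to the test that chooses one of them by a fair coin, and let $W_0=W\cup M$. Then $g(u)-g(u')$ has point probabilities $o(1/\kappa(P))$ for $u'$ as above. It has point probabilities $O(1/b)$ if $u'$ has the same pattern as $u$ but lies in another cluster.

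In the present frame $\ell_i=O(|U_i|/h)$. This is always $O(k)$, and is $O(\kappa(P))$ if $U_i\sub P$. By Markov's inequality, each useful vertex is outlying with probability $1-o(1)$. By a union bound, its $(\pi,g)$ is unique in $M$ with probability $1-o(1)$. This contradicts \eqref{eq:marked} and proves the claim.

\medskip\noindent{\bf Step 4: the new frame.}
Let $P^\circ$ be the set of vertices of $P\sm X_1$ that are not wild. The number of vertices with more than $\LL|P|/(4h)$ faults in $P^\circ$ is at most $4h|P^\circ|\kappa(P)/(\sqrt\LL|P|)$. This is $O(|P^\circ|/\sqrt\LL)$ for an old cluster and $O((|P^\circ|+h)/\sqrt\LL)$ for a new one, so the total is $o(r)$.

Delete these vertices and the wild ones, and then delete every cluster that has just lost more than half of its vertices. At most $r/5+o(r)<r$ vertices of $G$ are now missing. What remains of a surviving cluster $P$ has size at least $|P|/2\ge h/\LL$, and contains at most $(\LL/4+\LL/50)|P|/h$ faults of any remaining vertex. So all remaining vertices are $\LL$-light for these sets, with patterns that are constant on each set. The matrix of patterns is symmetric, so merging sets with equal patterns preserves lightness. The result is a $\LL$-frame missing fewer than $r$ vertices, a contradiction. \qed

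\subsection{Proof of Proposition \ref{prop:sharp}}

Let $d$ be a large constant and $n\to\infty$. By first moment and Chernoff bounds, whp $F=G_{n,d/n}$ is $K_4$-free, has $\alpha(F)\le2n(\ln d)/d$, and satisfies $e(S,T)=d|S||T|/n+O(\sqrt d\,n)$ for all vertex sets $S,T$, where ordered pairs are counted. Form $G$ by replacing each vertex with a clique of order $t=\lceil n(\ln d)/d\rceil$ and each edge with a complete bipartite graph. Then $N=nt$, and $h=3t$ satisfies $h\ge\hom(G)$ and $h^2\ge9N(\ln d)/d$.

Suppose an induced subgraph takes $x_u$ vertices from clique $u$. These have degree $x_u-1+\sum_{v\in N_F(u)}x_v$. Splitting $x$ into level sets gives
\[\sum_u\Big|\sum_{v\in N_F(u)}x_v-\frac dn\sum_vx_v\Big|=O(\sqrt d\,nt).\]
So all but at most $n/6$ cliques have their degree in one interval of $O(\sqrt d\,t)$ integers. This is less than $n/6$ for large $d$, and hence $f(G)<n/3=N/h$. \qed

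\section{Concluding remarks}

Theorem \ref{thm:exact} shows that the minimum of $f(G)$ over $N$-vertex graphs with $\hom(G)\le h$ is exactly $\lceil N/h\rceil$ for $h\ge C_0\sqrt N$. Proposition \ref{prop:sharp} gives the right order for this threshold, but we have not determined the constant, and our proof needs $C_0$ to be large. We know of no counterexample to the inequality with $C_0=1$.

The constant in Theorem \ref{thm:ramsey} is also far from optimised. The question in \cite{JKLY} of an asymptotically sharp bound for Ramsey graphs is not settled by our method, and it can now be asked for each order $m$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{BS} B. Bukh and B. Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.

\bibitem{CLM} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, Uniform sampling for matrix approximation, arXiv:1408.5099.

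\bibitem{Dar} J. N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{Edm} J. Edmonds, Lehman's switching game and a theorem of Tutte and Nash-Williams, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

\bibitem{Faj} S. Fajtlowicz, Independence, clique size and maximum degree, \emph{Combinatorica} 4 (1984), 35--38.

\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{JKLY} M. Jenssen, P. Keevash, E. Long and L. Yepremyan, Distinct degrees in induced subgraphs, \emph{Proc. Amer. Math. Soc.} 148 (2020), 3835--3846.

\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture, \emph{Forum Math. Pi} 11 (2023), e21.

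\bibitem{LP1} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets, \emph{J. Combin. Theory Ser. B} 159 (2023), 61--100.

\bibitem{LP2} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets II, arXiv:2409.14134.

\bibitem{NT} B. Narayanan and I. Tomon, Induced subgraphs with many distinct degrees, \emph{Combin. Probab. Comput.} 27 (2018), 110--123.

\end{thebibliography}

\end{document}
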